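\documentclass{elsarticle}
\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}
\newproof{proofprop}{Proof of Proposition~\ref{key}}
\newproof{proofmain}{Proof of Theorem~\ref{main}}

\begin{document}

\begin{frontmatter}
\title{A natural boundary dichotomy\\ for zeta functions of linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the zeta function of an exponentially growing non-degenerate
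linear recurrence sequence of algebraic numbers has the imaginary axis as a
natural boundary if and only if the sequence has no dominant root, and that it
is meromorphic in the plane if and only if there is a simple dominant root.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $u=(u_n)$ be a linear recurrence sequence of algebraic numbers, written in
the form
\[
u_n=\sum_{\nu=1}^{r}P_\nu(n)\alpha_\nu^n,
\]
where the roots $\alpha_\nu$ are distinct non-zero elements of
$\Qbar\subset\mathbb{C}$ and the $P_\nu$ are non-zero polynomials over $\Qbar$.
We assume that $\rho=\max_\nu|\alpha_\nu|$ exceeds $1$. Unless we say
otherwise, $u$ is also non-degenerate, meaning that no quotient of two distinct
roots is a root of unity. The zeta function
\[
Z_u(s)=\sum_{n\ge1,\ u_n\neq0}\frac{1}{|u_n|^{s}}
\]
converges for $\Re s>0$, and the basic problem is to decide whether it can be
continued past the imaginary axis. For the Fibonacci numbers,
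Egami~\cite{egami} and Navas~\cite{navas} independently found a meromorphic
continuation to the whole plane. Kamano~\cite{kamano} extended this to Lucas
sequences with real roots, and Smajlovi\'c, \v{S}abanac and
\v{S}\'ceta~\cite{sss} to the corresponding series of Hurwitz type. The most
general result is that of Serrano Holgado and Navas Vicente~\cite{shn} (see
also~\cite{shn2}), who obtain a meromorphic continuation for real recurrences
of any order with a simple dominant root. Recent work of
Mantovanelli~\cite{mantovanelli} on zeros, and of Kimura~\cite{kimura} on the
connection with Laxton groups, stays within the same setting.

In all this work the continuation is found by taking out the dominant term and
applying the binomial theorem, and the method gives nothing when several roots
have modulus $\rho$. This leaves the problem open for Lucas sequences of
negative discriminant, for the traces of Frobenius on an ordinary elliptic
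curve, and for the periodic point counts of a non-hyperbolic ergodic toral
automorphism, and we know of no earlier result without a dominant root.

Here we solve the problem for every non-degenerate sequence. If two or more
roots have modulus $\rho$, then the imaginary axis is a natural boundary for
$Z_u$. If only one does, then $Z_u$ continues across the axis away from a
discrete set, and it is meromorphic in the plane exactly when that root is
simple.

Three results from Diophantine analysis are needed. The first is due to
Evertse~\cite{evertse} and to van der Poorten and Schlickewei~\cite{vdps} (a
proof is written out in the appendix to the paper of Fuchs and
Heintze~\cite{fh}), the second to Schmidt~\cite{schmidt}, and for the third we
refer to Baker~\cite[Ch.~2]{baker}.

\medskip{\noindent\bf Growth Theorem.}
{\it If $u$ is a non-degenerate linear recurrence sequence of algebraic numbers
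with $\rho>1$, then $u_n\neq0$ for all large $n$, and
$\frac1n\log|u_n|\to\log\rho$.}\medskip

{\noindent\bf Zero Multiplicity Theorem.}
{\it A non-zero non-degenerate linear recurrence sequence of complex numbers of
order at most $k$ vanishes at no more than $c(k)$ integers, where $c(k)$
depends only on $k$.}\medskip

{\noindent\bf Gelfond--Schneider Theorem.}
{\it If $a\neq0,1$ is algebraic and $b$ is algebraic but not rational, then
every value of $a^b$ is transcendental.}\medskip

The usual way to produce a natural boundary from an irrational rotation goes
back to Hecke~\cite{hecke}: equidistribution expresses the strength of each
possible singularity as a Fourier coefficient, and one checks that enough of
these coefficients are non-zero. In our case the function whose coefficient is
taken changes with the point on the axis, and the non-vanishing is the main
difficulty. It does not follow from almost periodicity alone. For example, the
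zeros of $\sin\pi x+\frac14\sin x$ have the form $n+g_{\pm}(n)$, where the
$g_\pm$ are real analytic of period $2\pi$ and the sign depends on the parity
of $n$, and yet the Fourier transform of their counting measure has discrete
support (see Kurasov and Sarnak~\cite{ks} and Olevskii and
Ulanovskii~\cite{ou}). We show that a continuation across any interval forces
an identity for a whole family of two-sided configurations of points, in the
spirit of the right limits of Breuer and Simon~\cite{bs}. We then move a
parameter, into the complex domain if necessary, until one point of the
configuration escapes to infinity, and find that the identity cannot survive
this.

A degenerate sequence splits along arithmetic progressions into sequences that
are non-degenerate or zero, and our results apply to each piece that grows
exponentially. When the pieces have the same order of growth and some piece has
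an oscillating leading term, we also show that their singularities cannot
cancel. As a result we can treat every integer recurrence of exponential growth
with an irreducible minimal polynomial, and every ergodic toral automorphism.
We do not address cancellation between the pieces of an arbitrary degenerate
sequence.

\section{Sequences with one leading root}

Write $s=\sigma+it$ and $h=\log\rho$. Call a root \emph{maximal} if it has
modulus $\rho$, let $d$ be the largest degree of a polynomial $P_\nu$ attached
to a maximal root, and call a maximal root \emph{leading} if $\deg P_\nu=d$.
Changing finitely many terms of the series alters $Z_u$ by an entire function,
and we do so without comment. A point $it$ is \emph{singular} if the series has
no holomorphic continuation to a neighbourhood of it. If the singular points
are dense in the imaginary axis, then there is no meromorphic continuation
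across any point of the axis, which is therefore a natural boundary.

All the singularities we need are detected by the following Abelian lemma.

\begin{lemma}\label{abel}
Let $(b_n)$ be a bounded complex sequence with $\frac1N\sum_{n\le N}b_n\to b$,
let $(\lambda_n)$ be a real sequence with $\lambda_n/n\to h>0$, and let
$\omega\in\mathbb{R}$. Then
\[
\sigma^{1-i\omega}\sum_{n\ge1}b_nn^{-i\omega}e^{-\sigma\lambda_n}
\longrightarrow b\,h^{i\omega-1}\Gamma(1-i\omega)
\]
as $\sigma\to0^+$.
\end{lemma}

\begin{proof}
For large $n$ we have
$|e^{-\sigma\lambda_n}-e^{-\sigma hn}|\le\sigma|\lambda_n-hn|e^{-\sigma hn/2}$,
and the sum of these errors is $o(1/\sigma)$. So we may take $\lambda_n=hn$,
and the left-hand side becomes $\sigma\sum b_nf(\sigma n)$ with
$f(x)=x^{-i\omega}e^{-hx}$. With the indicator function of a bounded interval
in place of $f$, this tends to $b\int f$ by hypothesis. On $[\eta,1/\eta]$ the
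function $f$ is a uniform limit of step functions, and the terms with
$\sigma n$ outside this interval contribute $O(\eta+e^{-h/\eta})$. Hence the
limit is $b\int_0^\infty f(x)\,dx$, as claimed.
\qed\end{proof}

We also use a truncated polylogarithm. For a fixed $n_0\ge1$, and for $|z|<1$
and $\Re a>0$,
\begin{equation}\label{polylog}
\Lambda(a,z)=\sum_{n\ge n_0}\frac{z^n}{n^a}
=\frac{z^{n_0}}{\Gamma(a)}\int_0^\infty\frac{x^{a-1}e^{-n_0x}}{1-ze^{-x}}\,dx.
\end{equation}
The integral, together with the relation
$\Lambda(a-1,z)=z\,\partial_z\Lambda(a,z)$, extends $\Lambda$ to a holomorphic
function of $a\in\mathbb{C}$ and $z\in\mathbb{C}\setminus[1,\infty)$.

We first dispose of sequences with a dominant root. The case $d=0$ is
essentially the result of~\cite{shn}, and we include its short proof.

\begin{theorem}\label{dominant}
Suppose that $u$ has exactly one maximal root. If $d=0$, then $Z_u$ is
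meromorphic in $\mathbb{C}$. If $d\ge1$, then $it$ is singular if and only if
$\rho^{it}=1$, and $Z_u$ is not meromorphic at any such point with $t\neq0$.
\end{theorem}

\begin{proof}
Let $P(n)\alpha^n$ be the dominant term and let $c$ be the leading coefficient
of $P$. If $d=0$, then $|u_n|^2=|c|^2\rho^{2n}(1+\epsilon_n)$, where
$(\epsilon_n)$ is a real linear recurrence sequence with
$\epsilon_n=O(e^{-\delta n})$ for some $\delta>0$. For any $N$,
\[
|u_n|^{-s}=|c|^{-s}\rho^{-ns}
\left(\sum_{k<N}\binom{-s/2}{k}\epsilon_n^k+O(e^{-\delta Nn})\right)
\]
locally uniformly in $s$. Each series $\sum_n\epsilon_n^k\rho^{-ns}$ is a
rational function of $\rho^{-s}$, and the error terms sum to a function
holomorphic for $\sigma>-\delta N/h$. This gives the first claim.

Now let $d\ge1$. Replacing $u_n$ by $P(n)\alpha^n$ changes $Z_u$ by a function
holomorphic in a half-plane $\sigma>-\delta$. Write
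$|P(n)|^2=|c|^2n^{2d}H(1/n)$, where $H$ is a polynomial with $H(0)=1$, and
choose $n_0$ so that $H$ has no zero in $|w|\le2/n_0$. In this disc
$H(w)^{-s/2}=\sum_kp_k(s)w^k$ with $p_k(s)=O((n_0/2)^k)$ locally uniformly in
$s$, and for $\sigma>0$
\[
\sum_{n\ge n_0}|P(n)\alpha^n|^{-s}
=|c|^{-s}\sum_{k\ge0}p_k(s)\Lambda(ds+k,\rho^{-s}).
\]
By~\eqref{polylog}, $\Lambda(ds+k,\rho^{-s})=O(n_0^{-k})$ on any compact set on
which $\rho^{-s}\notin[1,\infty)$. Thus $it$ is not singular when
$\rho^{it}\neq1$.

If $\rho^{it}=1$, apply Lemma~\ref{abel} with $\lambda_n=\log|u_n|$,
$\omega=dt$ and $b_n=(|u_n|\rho^{-n}n^{-d})^{-it}$, which tends to $|c|^{-it}$.
It shows that $\sigma^{1-idt}Z_u(\sigma+it)$ has a non-zero limit, so $it$ is
singular. If $Z_u$ were meromorphic there, it would have a simple pole, and
$\sigma^{-idt}$ would converge as $\sigma\to0^+$. This is impossible for
$t\neq0$.
\qed\end{proof}

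When there are maximal roots that are not leading, their oscillation is damped
by a power of $n$ and is not seen by Lemma~\ref{abel}. It can be brought into
view by differentiating. The device of differentiating a series in order to
restore a power of $n$ is also used by Bell, Miles and Ward~\cite[Sec.~3]{bmw}
to obtain natural boundaries for dynamical zeta functions.

\begin{theorem}\label{hidden}
If $u$ has exactly one leading root and at least two maximal roots, then the
imaginary axis is a natural boundary for $Z_u$.
\end{theorem}

\begin{proof}
Let $\alpha_1,\dots,\alpha_q$ be the maximal roots, with $\alpha_1$ leading,
and let $c$ be the leading coefficient of $P_1$. For $\nu\le q$ put
\[
\gamma_\nu=\alpha_\nu/\alpha_1,\qquad f_\nu(w)=c^{-1}w^dP_\nu(1/w).
\]
The $f_\nu$ are non-zero polynomials, with $f_1(0)=1$ and $f_\nu(0)=0$ for
$\nu>1$. Let $\mathcal{A}$ be the group generated by the $\gamma_\nu$, write
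$[\gamma]$ for the basis elements of the group ring $\Qbar[\mathcal{A}]$, and
set
\[
H=\sum_{\nu,\nu'\le q}f_\nu(w)\overline{f}_{\nu'}(w)\,[\gamma_\nu/\gamma_{\nu'}]
\in\Qbar[\mathcal{A}][w],
\]
where the bar acts on coefficients. Since $H\equiv1$ modulo $w$, there is a
formal binomial expansion
\[
H^{-s/2}=\sum_{k\ge0}\sum_{\gamma\in\mathcal{A}}p_{k,\gamma}(s)[\gamma]w^k,
\]
in which $p_{k,\gamma}\in\Qbar[s]$ and only finitely many $\gamma$ occur for
each $k$. The substitution $[\gamma]\mapsto\gamma^n$ turns $H$ into a
polynomial $H_n(w)$, with coefficients bounded independently of $n$, such that
\[
|u_n|^2=|c|^2\rho^{2n}n^{2d}\left(H_n(1/n)+O(e^{-\delta n})\right)
\]
for some $\delta>0$. Writing $\lambda_n=hn+d\log n$, we therefore have, for any
fixed $k$,
\begin{equation}\label{expansion}
|u_n|^{-s}=|c|^{-s}e^{-s\lambda_n}
\left(\sum_{j\le k}\sum_{\xi\in\mathcal{A}}p_{j,\xi}(s)\frac{\xi^n}{n^j}
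+r_n(s)\right),
\end{equation}
where $r_n$ is entire and $r_n(s)=O(n^{-k-1})$ locally uniformly in $s$.

We claim that $it$ is singular whenever $t\neq0$ and $\rho^{it}$ is an element
$\gamma$ of $\mathcal{A}$ for which some $p_{k,\gamma}$ is not the zero
polynomial. Take the least such $k$. Since $\rho$ and $\rho^{it}$ are algebraic
and $it$ is not rational, the Gelfond--Schneider theorem shows that $it$ is
transcendental. Hence $p_{k,\gamma}(it)\neq0$.

Sum~\eqref{expansion} over $n$. A term with $\xi\neq\gamma$ gives
$|c|^{-s}p_{j,\xi}(s)\Lambda(ds+j,\xi\rho^{-s})$, which is holomorphic at $it$.
By the choice of $k$, what remains is
\[
Y(s)=\sum_ne^{-s\lambda_n}E_n(s),\qquad
E_n(s)=|c|^{-s}\left(p_{k,\gamma}(s)\gamma^nn^{-k}+r_n(s)\right).
\]
By Cauchy's estimates each derivative of $E_n$ is $O(n^{-k})$ near $it$. As
$e^{-it\lambda_n}=\gamma^{-n}n^{-idt}$, Leibniz's rule gives
\[
Y^{(k)}(\sigma+it)=\sum_nn^{-idt}e^{-\sigma\lambda_n}
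\left((-h)^k|c|^{-it}p_{k,\gamma}(it)+O\Bigl(\sigma+\frac{\log n}{n}\Bigr)\right).
\]
The error terms sum to $o(1/\sigma)$, so by Lemma~\ref{abel} the quantity
$\sigma|Y^{(k)}(\sigma+it)|$ has a non-zero limit. This proves the claim.

It remains to find enough such $\gamma$. By non-degeneracy the $\gamma_\nu$ are
distinct modulo torsion, so there is a homomorphism
$\ell:\mathcal{A}\to\mathbb{Z}$ taking distinct values on them. Let $\gamma_a$
and $\gamma_b$ have the largest and the smallest value, and put
$\gamma_*=\gamma_a/\gamma_b$. Since $q\ge2$, this is not a root of unity. The
pair $(a,b)$ is the only one at which $\ell(\gamma_\nu/\gamma_{\nu'})$ is
greatest, so for $m\ge1$ the coefficient of $[\gamma_*^m]$ in $H^m$ is the
non-zero polynomial $(f_a\overline{f}_b)^m$. Thus
$p_{k,\gamma_*^m}(-2m)\neq0$ for some $k$, and the claim applies to
$\gamma=\gamma_*^m$. These powers are dense in the unit circle, so the singular
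points are dense in the imaginary axis.
\qed\end{proof}

\begin{example}
For $u_n=n5^n+(3+4i)^n+(3-4i)^n$ and $\gamma=(3+4i)/5$ we have
\[
H^{-s/2}=\left(1+w[\gamma]+w[\gamma^{-1}]\right)^{-s}.
\]
Here $[\gamma^m]$ first appears with $w^m$, and its coefficient is
$\binom{-s}{m}$. The singularities at the points with $5^{it}=\gamma^m$
therefore become milder as $m$ grows, and it is the $m$th derivative of $Z_u$
that has order $1/\sigma$ there.
\end{example}

\section{Sequences with several leading roots}

We can now state the main result.

\begin{theorem}\label{main}
Let $u$ be a non-degenerate linear recurrence sequence of algebraic numbers
with $\rho>1$. The imaginary axis is a natural boundary for $Z_u$ if and only
if $u$ has at least two maximal roots. The function $Z_u$ is meromorphic in
$\mathbb{C}$ if and only if $u$ has exactly one maximal root and that root is
simple.
\end{theorem}

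The case not yet treated depends only on the leading terms of the sequence, and
we deal with it in a form that allows several sequences at once.

\begin{proposition}\label{key}
Let $\rho=e^h>1$ and $d\ge0$. Let $\theta=(\beta_1,\dots,\beta_k)$, where the
$\beta_\nu$ are algebraic numbers of modulus $1$ and $\beta_\nu/\beta_{\nu'}$
is not a root of unity for $\nu\neq\nu'$. For $1\le j\le J$, let
$F_j(x)=\sum_\nu c_{j,\nu}x_\nu$ be a non-zero complex linear form, and let
$(a_{j,n})_{n\ge1}$ be positive real numbers with
\[
a_{j,n}=\rho^nn^d\left(|F_j(\theta^n)|+o(1)\right)
\quad\mbox{and}\quad
\tfrac1n\log a_{j,n}\to h.
\]
If some $F_j$ has at least two non-zero coefficients, then the imaginary axis
is a natural boundary for
\[
Z(s)=\sum_{j=1}^J\sum_{n\ge1}a_{j,n}^{-s}.
\]
\end{proposition}

Before giving the proof we note two consequences for sequences that may be
degenerate. The first removes the dominant root hypothesis from the setting
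of~\cite{shn}.

\begin{corollary}
Let $u$ be a non-zero integer linear recurrence sequence, possibly degenerate,
with $\rho>1$ and with an irreducible minimal polynomial. If every quotient of
two maximal roots is a root of unity, then $Z_u$ is meromorphic in
$\mathbb{C}$. Otherwise the imaginary axis is a natural boundary.
\end{corollary}

\begin{proof}
Write $u_n=\operatorname{Tr}_{\mathbb{Q}(\alpha)/\mathbb{Q}}(c\alpha^n)$, and
let $M$ be a common multiple of the orders of those quotients of roots that are
roots of unity. For $0\le j<M$,
\[
u_{Mn+j}=\operatorname{Tr}_{\mathbb{Q}(\alpha^M)/\mathbb{Q}}(c_j\alpha^{Mn}),
\qquad
c_j=\operatorname{Tr}_{\mathbb{Q}(\alpha)/\mathbb{Q}(\alpha^M)}(c\alpha^j).
\]
This sequence is zero if $c_j=0$. Otherwise it is non-degenerate, and its roots
are the conjugates of $\alpha^M$, all simple. In the first case of the
statement there is one conjugate of maximal modulus, and
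Theorem~\ref{dominant} applies to each non-zero piece. In the second there are
at least two, and by the growth theorem the non-zero pieces satisfy the
hypotheses of Proposition~\ref{key}.
\qed\end{proof}

\begin{corollary}
Let $T$ be an ergodic automorphism of a torus, and let $\fix_T(n)$ be the
number of points fixed by $T^n$. Then $\sum_{n\ge1}\fix_T(n)^{-s}$ is
meromorphic in $\mathbb{C}$ if $T$ is hyperbolic, and has the imaginary axis as
a natural boundary if not.
\end{corollary}

\begin{proof}
We have $\fix_T(n)=|\prod_\xi(\xi^n-1)|$, where $\xi$ runs over the eigenvalues
of $T$. None of these is a root of unity, so
$\rho_0=\prod_\xi\max\{1,|\xi|\}>1$ by Kronecker's theorem. Choose $M$ so that
the numbers $\xi^M$ generate a torsion-free group. For each $j$ the sequence
$n\mapsto\prod_\xi(\xi^{Mn+j}-1)$ is then non-degenerate with simple roots of
modulus at most $\rho_0^M$, and the roots of modulus $\rho_0^M$ contribute
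\[
\pm\prod_{|\xi|>1}\xi^{Mn+j}\prod_{|\xi|=1}(\xi^{Mn+j}-1).
\]
If $T$ is hyperbolic this is a single term, and Theorem~\ref{dominant} applies.
If not, there are at least two terms, because a non-empty product of binomials
in a Laurent polynomial ring is neither zero nor a monomial. The result then
follows from the growth theorem and Proposition~\ref{key}.
\qed\end{proof}

For the rest of the section we keep the notation and hypotheses of
Proposition~\ref{key}. Let $G$ be the closure of
$\{\theta^n:n\in\mathbb{Z}\}$ in the product of $k$ unit circles, with Haar
measure $dx$. Choose a homomorphism $\ell$ from the group generated by the
$\beta_\nu$ to $\mathbb{Z}$ for which the integers $\ell_\nu=\ell(\beta_\nu)$
are distinct. For $|z|=1$ the point $z^\ell=(z^{\ell_1},\dots,z^{\ell_k})$
satisfies every multiplicative relation that $\theta$ does, and so lies in $G$.
For $x\in G$ and $z\in\mathbb{C}^\times$ define
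\begin{equation}\label{defQ}
Q_j(x,z)=\Bigl(\sum_\nu c_{j,\nu}x_\nu z^{\ell_\nu}\Bigr)
\Bigl(\sum_\nu\overline{c_{j,\nu}x_\nu}\,z^{-\ell_\nu}\Bigr).
\end{equation}
Then $Q_j(x,z)=|F_j(xz^\ell)|^2$ for $|z|=1$, and the set of zeros of
$Q_j(x,\cdot)$ is invariant under $z\mapsto1/\overline{z}$.

Let $D_j$ be the difference between the largest and smallest $\ell_\nu$ with
$c_{j,\nu}\neq0$, and let $D=\max_jD_j$, so that $D\ge1$. The function
$z^{D_j}Q_j(x,z)$ is a polynomial in $z$ of degree $2D_j$, whose leading and
constant coefficients have a modulus $C_j>0$ independent of $x$. Hence
\begin{equation}\label{factor}
|Q_j(x,z)|=C_j|z|^{-D_j}\prod_\zeta|z-\zeta|,
\end{equation}
where $\zeta$ runs over the $2D_j$ zeros. It follows that, uniformly in $x$,
\begin{equation}\label{sublevel}
\operatorname{meas}\{z:|z|=1,\ |F_j(xz^\ell)|\le\eta\}=O(\eta^{1/D}).
\end{equation}
Averaging over $x$ shows that the zeros of $F_j$ form a null set in $G$.

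\begin{lemma}\label{coefficient}
If $it$ is not a singular point of $Z$, and $\chi$ is a character of $G$ with
$\chi(\theta)=\rho^{it}$, then
\[
\sum_{j=1}^J\int_G|F_j(x)|^{-it}\,\overline{\chi(x)}\,dx=0.
\]
\end{lemma}

\begin{proof}
Put $b_{j,n}=\rho^{-int}(a_{j,n}\rho^{-n}n^{-d})^{-it}$, so that
\[
a_{j,n}^{-\sigma-it}=b_{j,n}n^{-idt}e^{-\sigma\log a_{j,n}}.
\]
For $\eta>0$, the difference
$b_{j,n}-\overline{\chi(\theta^n)}|F_j(\theta^n)|^{-it}$ tends to zero along
those $n$ with $|F_j(\theta^n)|>\eta$. Since $(\theta^n)$ is equidistributed in
$G$, the upper density of the other $n$ tends to zero with $\eta$. The function
$\overline{\chi}|F_j|^{-it}$ is bounded, and continuous off a closed null set,
so equidistribution now shows that the mean value of $(b_{j,n})$ is the $j$th
integral in the statement. As $Z(\sigma+it)$ stays bounded when
$\sigma\to0^+$, Lemma~\ref{abel} shows that these mean values add up to zero.
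\qed\end{proof}

Suppose that $I$ is an open interval such that $it$ is not singular for any
$t\in I$. Fix a non-zero smooth function $\psi$ with compact support in $I$,
and let
\[
\phi(w)=\int\psi(t)e^{-itw}\,dt.
\]
This is an entire function, and both $\phi$ and $\phi'$ are $O((1+|w|)^{-2})$
on every horizontal strip.

\begin{lemma}\label{identity}
With $\phi$ as above, for every $x\in G$ and $y\in\mathbb{R}$ we have
\[
\sum_{j=1}^J\sum_{n\in\mathbb{Z}}
\phi\left(hn+\log|F_j(x\theta^nz^\ell)|-y\right)=0
\]
for almost every $z$ on the unit circle.
\end{lemma}

\begin{proof}
Fix $y$, and let $\phi_{j,n}(x)=\phi(hn+\log|F_j(x\theta^n)|-y)$. This is
continuous on $G$ if it is given the value $0$ where $F_j(x\theta^n)=0$. For
large $|n|$ the argument of $\phi$ has modulus at least $h|n|/3$ unless
$|F_j(x\theta^n)|\le e^{-h|n|/2}$, so~\eqref{sublevel} gives
\[
\int_{|z|=1}|\phi_{j,n}(xz^\ell)|\,|dz|=O\left((1+|n|)^{-2}\right)
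\]
uniformly in $x$. Thus $\Phi=\sum_{j,n}\phi_{j,n}$ converges absolutely in
$L^1(G)$ and in $L^1$ of every circle $\{xz^\ell:|z|=1\}$, and
$x\mapsto\int|\Phi(xz^\ell)|\,|dz|$ is continuous on $G$. It is therefore
enough to show that $\Phi=0$ in $L^1(G)$.

Let $\chi$ be a character of $G$. For real $w$, Poisson summation gives
\[
\sum_{n\in\mathbb{Z}}\chi(\theta)^n\phi(hn+w)
=\frac{2\pi}{h}\sum_{t}\psi(t)e^{-itw},
\]
where $t$ runs over the real solutions of $\rho^{it}=\chi(\theta)$.
Consequently
\begin{align*}
\int_G\Phi\,\overline{\chi}\,dx
&=\sum_j\int_G\overline{\chi(x)}\sum_{n\in\mathbb{Z}}
\chi(\theta)^n\phi(hn+\log|F_j(x)|-y)\,dx\\
&=\frac{2\pi}{h}\sum_t\psi(t)e^{ity}
\sum_j\int_G|F_j(x)|^{-it}\,\overline{\chi(x)}\,dx,
\end{align*}
and this vanishes by Lemma~\ref{coefficient}.
\qed\end{proof}

The last lemma will ensure that only a bounded number of the relevant points in
this identity can move quickly at the same time. Its coefficients are not
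assumed to be algebraic.

\begin{lemma}\label{few}
Let $v_n=\sum_\nu b_\nu\beta_\nu^n$, where the $b_\nu$ are complex numbers, not
all zero, and let $K>0$. The number of integers $n$ with $|n|\le KL$ and
$|v_n|\le e^{-L}$ is bounded as $L\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $c(k)+1$ integers $n$ with $|v_n|\le e^{-L}$ lie in an interval
$[m,m+\delta L]$, where $m\in\mathbb{Z}$. By the zero multiplicity theorem, the
matrix with rows $(\beta_1^{n-m},\dots,\beta_k^{n-m})$ has trivial kernel, so
it has a non-zero $k\times k$ minor $\Delta$. Now $\Delta$ lies in a fixed
number field, and its denominator and conjugates have size at most
$e^{O(\delta L+1)}$. Taking the norm gives $|\Delta|\ge e^{-C(\delta L+1)}$,
where $C>0$ depends only on $\theta$. On the other hand, Cramer's rule gives
$|b_\nu||\Delta|\le k!\,e^{-L}$ for every $\nu$. With $\delta=1/(2C)$ these
bounds are incompatible for large $L$. Since $[-KL,KL]$ is covered by a bounded
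number of such intervals, the lemma follows.
\qed\end{proof}

\begin{proofprop}
Suppose that the singular points are not dense, so that $I$ and $\phi$ exist as
above. The triples $(j,x,z)$ with $Q_j(x,z)=0$ and $|z|\ge1$ form a non-empty
compact set. Choose one, $(j_0,x_0,z_0)$, for which $R=|z_0|$ is least, and
write
\[
Q_{j,n}(z)=Q_j(x_0\theta^n,z),\qquad
\lambda_{j,n}(z)=hn+\tfrac12\log Q_{j,n}(z).
\]
If $R=1$, we use only points $z$ of the unit circle at which $Q_{j,n}$ is
non-zero, and the logarithm is the real one. If $R>1$, then $Q_{j,n}$ has no
zero in the annulus $A=\{1/R<|z|<R\}$ and is positive on the unit circle, and
we take the holomorphic logarithm on $A$ that is real on that circle. Along a
radial segment the argument of a factor $z-\zeta$ changes by less than $\pi$,
so in both cases
\begin{equation}\label{strip}
|\Im\lambda_{j,n}(z)|\le\pi D.
\end{equation}
By Lemma~\ref{identity}, almost every $z$ on the unit circle satisfies
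\begin{equation}\label{gap}
\sum_{j=1}^J\sum_{n\in\mathbb{Z}}\phi(\lambda_{j,n}(z)-y)=0
\quad\mbox{for all }y\in\mathbb{Q}.
\end{equation}
If $R>1$, then $\lambda_{j,n}(z)-hn$ is bounded on compact subsets of $A$,
uniformly in $n$. The series is then holomorphic in $z$, and~\eqref{gap} holds
throughout $A$.

We now let $z$ approach $z_0$. For a large integer $L$ put $\epsilon=e^{-2L}$,
and for $\tau\in[1,2]$ put
\[
z(\tau)=\begin{cases}
z_0e^{i\epsilon\tau}&\mbox{if }R=1,\\
z_0(1-\epsilon\tau)&\mbox{if }R>1.
\end{cases}
\]
Call $\tau$ \emph{admissible} if~\eqref{gap} holds at $z(\tau)$ and
\[
|z(\tau)-\zeta|\ge\frac{\kappa\epsilon}{1+n^2}
\]
for all $j$ and $n$ and every zero $\zeta$ of $Q_{j,n}$. Since
$|z(\tau)-z(\tau')|\ge\epsilon|\tau-\tau'|/2$, each zero excludes a set of
measure at most $4\kappa/(1+n^2)$. We may therefore fix $\kappa>0$, independent
of $L$, so that the admissible $\tau$ have measure at least $\frac12$. For
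these $\tau$, equation~\eqref{factor} gives
\begin{equation}\label{displacement}
\Re\lambda_{j,n}(z(\tau))=hn+O\left(L+\log(1+n^2)\right).
\end{equation}

Let $\mu\ge1$ be the multiplicity of $z_0$ as a zero of $Q_{j_0,0}$, and put
\[
w_{j,n}(\tau)=\lambda_{j,n}(z(\tau))+\mu L.
\]
This translation follows the escaping point: for some constant $C_0$,
\begin{equation}\label{escaping}
\Re w_{j_0,0}(\tau)=\tfrac{\mu}{2}\log\tau+C_0+o(1)
\end{equation}
as $L\to\infty$, uniformly in $\tau$. Fix $y\in\mathbb{Q}$. By~\eqref{gap}, the
sum $\sum_{j,n}\phi(w_{j,n}(\tau)-y)$ vanishes for every admissible $\tau$, and
we divide its terms into three classes.

First, by~\eqref{displacement} there is a constant $K$ such that
$|\Re w_{j,n}(\tau)|\ge h|n|/2$ whenever $L$ is large, $\tau$ is admissible and
$|n|>KL$. In view of~\eqref{strip}, the terms with $|n|>KL$ contribute
$O(1/L)$.

Second, let
\[
\mathcal{N}_L=\left\{(j,n):|n|\le KL,\ |Q_{j,n}(z_0)|\le e^{-L}\right\},
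\]
which contains $(j_0,0)$. For a pair in this set, one of the two factors
in~\eqref{defQ} has modulus at most $e^{-L/2}$. As functions of $n$, the first
factor and the complex conjugate of the second have the form considered in
Lemma~\ref{few}. Hence $|\mathcal{N}_L|\le B$ for some integer $B$ independent
of $L$.

Third, there are $O(L)$ pairs with $|n|\le KL$ outside $\mathcal{N}_L$. The
derivatives $Q_{j,n}'$ are uniformly bounded near $z_0$, so for these pairs
\[
Q_{j,n}(z(\tau))/Q_{j,n}(z_0)=1+O(\epsilon e^L)=1+O(e^{-L})
\]
for all $\tau\in[1,2]$. Thus $w_{j,n}$ is defined and continuous on $[1,2]$ and
varies there by $O(e^{-L})$, as does $\phi(w_{j,n}-y)$.

Subtracting the identities for two admissible values $\tau$ and $\tau'$, we
obtain
\begin{equation}\label{finite}
\sum_{(j,n)\in\mathcal{N}_L}\phi(w_{j,n}(\tau)-y)
-\sum_{(j,n)\in\mathcal{N}_L}\phi(w_{j,n}(\tau')-y)=O(1/L).
\end{equation}

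For each $L$ choose admissible values $\tau_0,\dots,\tau_B$ at mutual distances
at least $1/(8B)$. This can be done one at a time, since $B$ earlier choices
exclude a set of measure at most $\frac14$. Enumerate each $\mathcal{N}_L$, and
pass to a subsequence of $L$ along which $|\mathcal{N}_L|$ is constant and each
of the finitely many resulting sequences $w_{j,n}(\tau_m)$ either converges or
tends to infinity in the strip~\eqref{strip}. Let $W_m$ be the multiset of
finite limits arising from $\tau_m$, so that $|W_m|\le B$. By~\eqref{finite},
\[
\sum_{w\in W_m}\phi(w-y)=\sum_{w\in W_0}\phi(w-y)
\]
for all rational $y$, and hence for all real $y$. By uniqueness of the Fourier
transform,
\[
\sum_{w\in W_m}e^{-itw}=\sum_{w\in W_0}e^{-itw}
\]
wherever $\psi(t)\neq0$. Distinct exponential functions are linearly
independent on any interval, so $W_m=W_0$ for every $m$. However,
\eqref{escaping} shows that the limits of $w_{j_0,0}(\tau_m)$ for
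$0\le m\le B$ are finite and have distinct real parts. Thus $W_0$ has at least
$B+1$ elements, a contradiction.
\qed\end{proofprop}

\begin{proofmain}
If there is only one maximal root, then both statements follow from
Theorem~\ref{dominant}. If there are several maximal roots but only one leading
root, then Theorem~\ref{hidden} gives a natural boundary. Otherwise let
$\alpha_1,\dots,\alpha_k$ be the leading roots, where $k\ge2$, put
$\beta_\nu=\alpha_\nu/\rho$, and let $F(x)=\sum_\nu c_\nu x_\nu$, where $c_\nu$
is the leading coefficient of $P_\nu$. Then
$|u_n|=\rho^nn^d(|F(\theta^n)|+o(1))$, and $\frac1n\log|u_n|\to h$ by the
growth theorem. Proposition~\ref{key} with $J=1$ shows that the imaginary axis
is a natural boundary.
\qed\end{proofmain}

Our final example shows that the natural boundary need not come from unusually
small terms of the sequence.

\begin{example}
The sequence
\[
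u_n=4\cdot5^n+(3+4i)^n+(3-4i)^n
\]
begins $26, 86, 266, 1446,\dots$ and satisfies
$2\cdot5^n\le u_n\le6\cdot5^n$, so it is positive and strictly increasing. The
group $G$ is a circle, on which $F$ is the function $4+z+z^{-1}$. This has no
zero on $G$, and the escaping point in the proof is found only at the complex
radius $R=2+\sqrt3$. By Theorem~\ref{main}, the series $\sum u_n^{-s}$ cannot
be continued across any point of the imaginary axis. If the first term of $u_n$
is replaced by $4\cdot6^n$, then the series is meromorphic in the whole plane.
\end{example}

\begin{thebibliography}{99}

\bibitem{baker}
A.~Baker, \emph{Transcendental number theory}, Cambridge University Press,
1975.

\bibitem{bmw}
J.~Bell, R.~Miles and T.~Ward, Towards a P\'olya--Carlson dichotomy for
algebraic dynamics, \emph{Indag. Math.} \textbf{25} (2014), 652--668.

\bibitem{bs}
J.~Breuer and B.~Simon, Natural boundaries and spectral theory,
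\emph{Adv. Math.} \textbf{226} (2011), 4902--4920.

\bibitem{egami}
S.~Egami, Some curious Dirichlet series, \emph{RIMS K\^oky\^uroku}
\textbf{1091} (1999), 172--174.

\bibitem{evertse}
J.-H.~Evertse, On sums of $S$-units and linear recurrences,
\emph{Compositio Math.} \textbf{53} (1984), 225--244.

\bibitem{fh}
C.~Fuchs and S.~Heintze, On the growth of linear recurrences in function
fields, \emph{Bull. Aust. Math. Soc.} \textbf{104} (2021), 11--20.

\bibitem{hecke}
E.~Hecke, \"Uber analytische Funktionen und die Verteilung von Zahlen mod.
eins, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{1} (1922), 54--76.

\bibitem{kamano}
K.~Kamano, Analytic continuation of the Lucas zeta and $L$-functions,
\emph{Indag. Math.} \textbf{24} (2013), 637--646.

\bibitem{kimura}
I.~Kimura, On Lucas zeta functions and Laxton groups, arXiv:2611.40834.

\bibitem{ks}
P.~Kurasov and P.~Sarnak, Stable polynomials and crystalline measures,
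\emph{J. Math. Phys.} \textbf{61} (2020), 083501.

\bibitem{mantovanelli}
M.~Mantovanelli, The right edge of the zero set of the Fibonacci zeta function,
arXiv:2609.04993.

\bibitem{navas}
L.~Navas, Analytic continuation of the Fibonacci Dirichlet series,
\emph{Fibonacci Quart.} \textbf{39} (2001), 409--418.

\bibitem{ou}
A.~Olevskii and A.~Ulanovskii, Fourier quasicrystals with unit masses,
\emph{C. R. Math. Acad. Sci. Paris} \textbf{358} (2020), 1207--1211.

\bibitem{vdps}
A.~J.~van der Poorten and H.~P.~Schlickewei, Additive relations in fields,
\emph{J. Austral. Math. Soc. Ser. A} \textbf{51} (1991), 154--170.

\bibitem{schmidt}
W.~M.~Schmidt, The zero multiplicity of linear recurrence sequences,
\emph{Acta Math.} \textbf{182} (1999), 243--282.

\bibitem{shn}
\'A.~Serrano Holgado and L.~M.~Navas Vicente, The zeta function of a recurrence
sequence of arbitrary degree, arXiv:2301.11747.

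\bibitem{shn2}
\'A.~Serrano Holgado and L.~M.~Navas Vicente, The Lerch-type zeta function of a
recurrence sequence of arbitrary degree, arXiv:2303.16602.

\bibitem{sss}
L.~Smajlovi\'c, Z.~\v{S}abanac and L.~\v{S}\'ceta, On the Hurwitz-type zeta
function associated to the Lucas sequence, arXiv:2209.03023.

\end{thebibliography}

\end{document}
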